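\documentclass[11pt,twoside]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\newtheorem{defi}{Definition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{Le}[defi]{Lemma}
\newtheorem{Rem}[defi]{Remark}

\newcommand\qed{\hfill $\square$}

\begin{document}

\title{Finite time gravitational collapse for radially symmetric entropy solutions to the isothermal Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravitational collapse in finite time is established for radially symmetric entropy solutions to the three-dimensional isothermal Euler-Poisson system when the Jeans number of the initial state is large. The data need not be close to a special solution, and shocks of any strength are allowed. The argument uses a virial functional which is nonlinear in the cumulative mass, and a companion functional which prevents colliding shells from rebounding.
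\end{abstract}

\section{Introduction}\label{i}

We investigate whether a cold cloud of isothermal gas has to collapse under its own weight. The cloud is governed by the Euler-Poisson system
\begin{eqnarray}
\label{ep1}
\partial_t\rho+{\rm div}(\rho\,{\bf u}) &=& 0 \;\;\mbox{in}\;\;(0,\infty)\times\RR^3,\\
\label{ep2}
\partial_t(\rho\,{\bf u})+{\rm div}(\rho\,{\bf u}\otimes{\bf u})+c^2\,\nabla\rho &=& -\rho\,\nabla\Phi \;\;\mbox{in}\;\;(0,\infty)\times\RR^3,\\
\label{ep3}
\Delta\Phi &=& 4\pi\rho \;\;\mbox{in}\;\;(0,\infty)\times\RR^3,
\end{eqnarray}
where $\rho$ is the density, ${\bf u}$ the velocity, $\Phi$ the gravitational potential, and $c>0$ the speed of sound. This is the basic model for the first stage of star formation \cite{La69,Pe69}. We deal with radially symmetric flows of finite mass $M$ and write $r=|x|$ and ${\bf u}=u\,x/r$. In terms of
$$
\sigma(t,r):=4\pi r^2\rho(t,r) \;\;\mbox{ and }\;\; m(t,r):=\int_0^r\sigma(t,r')\ dr'\,,
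$$
the system becomes
\begin{equation}\label{rad}
\partial_t m+\sigma u=0\,,\qquad \partial_t(\sigma u)+\partial_r\left(\sigma u^2+c^2\sigma\right)=\sigma g\,,\qquad g:=\frac{2c^2}{r}-\frac{m}{r^2}\,.
\end{equation}

If half of the mass initially lies in a ball of radius $R$, the ratio of gravity to pressure is measured by the Jeans number $M/(c^2R)$. The criterion of Jeans \cite{Je02}, which comes from a linear analysis, predicts collapse when this number is large. The rigorous examples of collapse that we know of are special solutions and their perturbations. The self-similar solution found numerically by Larson \cite{La69} and Penston \cite{Pe69} is constructed in \cite{GHJ21}, its stability under small radial perturbations is proved in \cite{GHJS25}, and further profiles are obtained in \cite{Sa24}. For a polytropic pressure $\rho^\gamma$, collapsing solutions are known for $\gamma=4/3$ \cite{GW80} and $\gamma\in(1,4/3)$ \cite{GHJ21b,GHJS22}. In the opposite direction, radially symmetric weak solutions which do not concentrate exist globally if $\gamma>4/3$, or if $\gamma\in(6/5,4/3]$ and the mass is small enough \cite{CHWY24}.

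A general criterion for collapse has to deal with two facts. First, smooth solutions usually form shocks, so that the breakdown of regular solutions, as in \cite{MP90}, does not decide the fate of the cloud. Second, the classical virial identity is inconclusive in three space dimensions: the kinetic energy enters the second derivative of the moment of inertia with the wrong sign, and the conservation of energy does not remove it. Nothing in that identity forbids the cloud to bounce and oscillate forever.

To our knowledge, it has remained open whether a large Jeans number forces collapse. We prove here that it does, for initial data subject only to pointwise bounds. More precisely, given $\kappa\in(1/2,1)$, no entropy solution starting from such data can keep $m(t,r)/r^\kappa$ bounded beyond a fixed multiple of the free-fall time $\sqrt{R^3/M}$. This says more than the unboundedness of $\rho$, which focusing alone may produce without any gravity \cite{JT20}. It excludes a singularity as mild as $r^{-2}$, that of the Larson-Penston solution at its blow-up time.

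Our starting point is an idea of Cie\'slak and Lauren\c{c}ot \cite{CL09}. For the quasilinear Smoluchowski-Poisson system, which is an overdamped relative of \eqref{ep1}-\eqref{ep3}, they replace the moments of the density by the integral of a power of the mass lying outside the radius $r$. We use the functional $\int(\mu-m)_+^2\,dr$, where $\mu\in(0,M)$. The kinetic energy is absent from its second time derivative, and the only term which opposes gravity is the force exerted by the innermost gas. To show that this force is small we use a similar functional, in which the cumulative mass is replaced by a cumulative entropy. It is an interaction functional of the kind used for scalar conservation laws in \cite{GP13}, but oriented so as to count pairs of shells which move apart. It yields an approximate one-sided Lipschitz estimate of Oleinik type, so that the cold gas behaves like the sticky particles of \cite{BG98,ERS96}. The whole argument is then repeated on a sequence of shrinking scales. We stress that the result is an a priori one: we do not construct entropy solutions up to the collapse (see Remark~\ref{rem3}).

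\section{Finite time collapse}\label{ftc}

We begin with the notion of solution. For $k\in(-1,1)$, let
\begin{equation}\label{ent}
b_k:=\frac{k}{c\,(1-k^2)}\,,\qquad \eta_k:=\exp\big(b_k\,(ck\log\sigma+u)\big)\,,\qquad e:=\frac{u^2}{2}+c^2\log\frac{\sigma}{r^2}-\frac{m}{r}\,.
\end{equation}
The functions $\sigma\eta_k$ are the usual convex entropies of isothermal gas dynamics \cite{HW02,LS05}, and $e$ is the energy per unit mass.

\begin{defi}\label{def}
An entropy solution on $[0,T]$ with initial data $(\sigma_0,u_0)$ of mass $M$ is a pair $(\sigma,u)\in\mathcal{C}([0,T];L^1_{loc}(0,\infty))$, equal to $(\sigma_0,u_0)$ at $t=0$, with the following properties.
\begin{itemize}
\item[(i)] The functions $\log\sigma$ and $u$ are bounded on compact subsets of $[0,T]\times(0,\infty)$, $u/r$ is bounded from below on $[0,T]\times[1,\infty)$, and $m(t,\infty)=M$ for all $t$.
\item[(ii)] In $\mathcal{D}'((0,T)\times(0,\infty))$, \eqref{rad} holds and
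$$
\partial_t(\sigma\eta_k)+\partial_r\big((u+ck)\,\sigma\eta_k\big)\le b_k\,g\,\sigma\eta_k\,,\qquad k\in(-1,1)\,.
$$
\item[(iii)] The function $\sigma e$ belongs to $L^1((0,T)\times(0,1))$ and, for every compactly supported Lipschitz function $\phi\ge0$ on $[0,\infty)$ which is constant near $r=0$,
$$
\frac{d}{dt}\int_0^\infty\phi\,\sigma e\ dr\le\int_0^\infty\phi'\,\sigma u\,(e+c^2)\ dr
$$
in the sense of distributions on $[0,T)$, with the initial value given by $(\sigma_0,u_0)$.
\end{itemize}
\end{defi}

Smooth flows satisfy (ii) and (iii) with equality, and admissible shocks give the inequalities. The solution may be unbounded near the centre; (iii) only forbids the centre to be a source of energy. We shall prove the following.

\begin{theo}\label{main}
Let $\kappa\in(1/2,1)$ and $K\ge1$. There is $J_*>0$, depending only on $\kappa$ and $K$, with the following property. Consider initial data of mass $M$ such that, for some $R>0$,
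\begin{equation}\label{data}
m(0,R)\ge\frac M2\,,\qquad \sigma_0\le K\,\frac MR\,,\qquad -K\sqrt{\frac MR}\le u_0\le\frac18\sqrt{\frac MR}\,,
\end{equation}
and assume that $M/(c^2R)\ge J_*$. Put $T_*:=140\,\sqrt{R^3/M}$. Then any entropy solution on $[0,T_*]$ satisfies
\begin{equation}\label{coll}
\sup_{0\le t<T_*}\ \sup_{r>0}\ \frac{m(t,r)}{r^\kappa}=\infty\,.
\end{equation}
In particular, there is no entropy solution on $[0,T_*]$ with $\rho\in L^\infty(0,T_*;L^p(\RR^3))$ for some $p\ge3/(3-\kappa)$.
\end{theo}

\begin{Rem}\label{rem1}
Let $\bar\rho$ be any positive, continuous, radially symmetric, and integrable function such that $r^2\bar\rho$ is bounded. The data $\rho_0=\alpha\bar\rho$ and $u_0=0$ satisfy \eqref{data} with $R$ and $K$ independent of $\alpha>0$. Thus any such profile, released from rest, collapses if $\alpha/c^2$ is large enough. The exponent $3/(3-\kappa)$ can be taken arbitrarily close to $6/5$, the exponent of the $L^p$-norm which controls the potential energy.
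\end{Rem}

\noindent\textbf{Proof of Theorem~\ref{main}.}\\
Most of the proof concerns an entropy solution on some interval $[0,T]$ which satisfies the normalized conditions
\begin{equation}\label{H}
M>1\,,\quad c\le\frac1{16}\,,\quad \sigma_0\le4K\,,\quad -2K\le u_0\le\frac14\,,\quad m\le2r^\kappa\;\mbox{ in }\;[0,T]\times(0,\infty)\,.
\end{equation}
We return to the general case by scaling at the end. The letter $C$ stands for positive constants which depend only on $\kappa$ and $K$, and not on $c$, $M$, $T$, or the solution. Any further dependence is indicated by a subscript.

Let $X(t,\cdot):(0,M)\to(0,\infty)$ be the inverse of $m(t,\cdot)$. By (i), the change of variables $s=m(t,r)$ is locally bi-Lipschitz, and $X(t,s)\to0$ as $s\to0$ uniformly in $t$. We regard all quantities as functions of $(t,s)$. Then (see \cite{Wa87} for this change of variables) $\partial_tX=u$, $\partial_sX=1/\sigma$, and
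\begin{eqnarray}
\label{L1}
\partial_tu+c^2\,\partial_s\sigma&=&g\ =\ \frac{2c^2}{X}-\frac{s}{X^2}\,,\\
\label{L2}
\partial_t\eta_k+ck\,\partial_s(\sigma\eta_k)&\le&b_k\,g\,\eta_k\,,\qquad k\in(-1,1)\,.
\end{eqnarray}
The last condition in \eqref{H} reads
\begin{equation}\label{low}
X(t,s)\ge(s/2)^{1/\kappa}\,.
\end{equation}
The impulse transmitted through the shell $s$ between the times $t'\le t''$ is
$$
P(t',t'';s):=c^2\int_{t'}^{t''}\sigma(t,s)\ dt\ge0\,.
$$
By \eqref{L1},
\begin{equation}\label{Ps}
\partial_sP(t',t'';s)=u(t',s)-u(t'',s)+\int_{t'}^{t''}g(t,s)\ dt\,,
\end{equation}
so that $P$ is locally Lipschitz in all its arguments. Our virial functional and its truncations are
$$
V(t):=\frac12\int_0^\infty(1-m(t,r))_+^2\ dr=\int_0^1(1-s)\,X\ ds\,,\qquad V_{s_*}(t):=\int_{s_*}^1(1-s)\,X\ ds\,.
$$

\begin{Le}\label{levir}
For $s_*\in(0,1)$, the function $V_{s_*}$ belongs to $\mathcal{C}^1([0,T])$ and, for $t_1\le t_2$,
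\begin{equation}\label{vir}
V_{s_*}'(t_2)-V_{s_*}'(t_1)=\int_{t_1}^{t_2}\!\!\int_{s_*}^1(1-s)\,g\ dsdt-\int_{s_*}^1P(t_1,t_2;s)\ ds+(1-s_*)\,P(t_1,t_2;s_*)\,.
\end{equation}
\end{Le}

\noindent\textbf{Proof.} We have $V_{s_*}'=\int_{s_*}^1(1-s)\,u\,ds$. It remains to multiply \eqref{Ps} by $1-s$ and integrate by parts over $(s_*,1)$. \qed

\medskip

Our task is to find a small $s_*$ for which the last term in \eqref{vir} is small. This requires two bounds which are uniform in time. The first one concerns the incoming Riemann invariant, and is obtained from exponential entropies in the manner of Lax \cite{Lax71}.

\begin{Le}\label{lez}
With $\beta:=(1-\kappa)/2$, we have $z:=c\log\sigma-u\le C\,(1+X^{-\beta})$.
\end{Le}

\noindent\textbf{Proof.} For $A\ge1$ to be chosen, we put
$$
\Psi:=A\left(1+X^{-\beta}+(1+s)^{-\beta}\right),\qquad \alpha_1:=A\beta\,X^{-\beta-1}\,,\qquad \alpha_2:=A\beta\,(1+s)^{-\beta-1}\,.
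$$
Let $k\in(0,1)$, $b:=b_k$, and $H:=\eta_{-k}\exp(-b\Psi)$. It follows from \eqref{L2} that
$$
\partial_tH-ck\,\partial_s(\sigma H)\le bH\left[\frac{s}{X^2}+\alpha_1u-ck\,\alpha_2\,\sigma\right].
$$
Since $u=ck\log\sigma-\Psi-b^{-1}\log H$ and $\log\sigma-(\alpha_2/\alpha_1)\,\sigma\le\log(\alpha_1/\alpha_2)$, the bracket is at most
$$
\frac{s}{X^2}-\alpha_1\Psi+\alpha_1\log_+\frac{\alpha_1}{\alpha_2}-\frac{\alpha_1}{b}\log H\,.
$$
Now $s\le2X^\kappa$ gives
$$
\frac{s}{X^2}\le2X^{-1-2\beta}\le\frac{\alpha_1\Psi}{2}\,,\qquad \log_+\frac{\alpha_1}{\alpha_2}\le2\log\left(3+\frac3X\right)\le\frac\Psi2\,,
$$
provided $A$ is large enough in terms of $\kappa$. We also take $A\ge\log(4K)+2K$, so that $H\le1$ at $t=0$. We then have
\begin{equation}\label{eqH}
\partial_tH-ck\,\partial_s(\sigma H)\le-\alpha_1H\log H\le\alpha_1\,.
\end{equation}

By (i), there is $\nu>0$ such that $\nu X+u\ge1$ when $X\ge1$. We test \eqref{eqH} with $\chi(s)\,\zeta(X\exp(\nu t)/L)$, where $L\ge\exp(\nu T)$. Here $\chi\ge0$ is non-decreasing and vanishes near $s=0$, while $\zeta\ge0$ is non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The terms involving $\chi'$ and $\zeta'$ are non-positive, so that $\int\chi\zeta H\,ds$ is bounded on $[0,T]$ independently of $k$. As $k\to1$, we have $b\to\infty$ and $b^{-1}\log H\to z-\Psi$. Therefore $z\le\Psi$ wherever $\chi\zeta>0$, and $\chi$ and $L$ are arbitrary. \qed

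\medskip

The second bound is a local energy estimate.

\begin{Le}\label{leen}
For $0\le t'\le t''\le T$,
\begin{equation}\label{en}
\int_{\{X\le8\}}u(t',s)^2\ ds\le C\,,\qquad \int_{t'}^{t''}\!\!\int_{\{X\le8\}}X^{1/4}\,|u|^3\ dsdt\le C\,(1+t''-t')\,.
\end{equation}
\end{Le}

\noindent\textbf{Proof.} We work in $\{X\le16\}$ and set $B:=1+X^{-\beta}+\log_+(1/\sigma)$. Since $\kappa>1/2$, \eqref{low} shows that $\int_{\{X\le16\}}X^{-1/2}\,ds\le C$. Moreover, $\beta<1/4$ and $\int_{\{X\le16\}}ds/\sigma=16$. Hence
\begin{equation}\label{B}
\int_{\{X\le16\}}\left(B^2+X^{1/4}B^3+X^{-1/2}\right)ds\le C\,.
\end{equation}
Lemma~\ref{lez} gives $u\ge-CB$ and $c^2|\log\sigma|\le|u|+CB$, while $|\log X|+s/X\le CB^2$. Thus $|e-u^2/2|\le|u|+CB^2$, and consequently
\begin{equation}\label{ee}
\frac{u^2}{4}-CB^2\le e\le u^2+CB^2\,,\qquad u\,(e+c^2)\ge\frac{|u|^3}{4}-CB^3\,.
\end{equation}

Let $\phi(r):=(1-(r/16)^{5/4})_+^2$ and $\mathcal{E}:=\int\phi(X)\,e\,ds$. We have $-Cr^{1/4}\le\phi'\le0$ and $\phi^3\le Cr^{-1/2}\,|\phi'|^2$. Using (iii) with $\min\{\phi,\phi(\delta)\}$, together with \eqref{B} and \eqref{ee}, and letting $\delta\to0$, we find
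$$
\frac{d\mathcal{E}}{dt}+\frac14\int|\phi'(X)|\,|u|^3\ ds\le C\,.
$$
By Young's inequality, $\phi\,u^2\le|\phi'|\,|u|^3/8+CX^{-1/2}$, whence
$$
\frac{d\mathcal{E}}{dt}+\mathcal{E}+\frac18\int|\phi'(X)|\,|u|^3\ ds\le C\,.
$$
The initial value of $\mathcal{E}$ is at most $C$ by \eqref{H}, \eqref{B}, and \eqref{ee}. Hence $\mathcal{E}\le C$ a.e. in $(0,T)$. Since $\mathcal{E}\ge\frac14\int\phi(X)\,u^2\,ds-C$, both estimates follow. The first one extends to all times by Fatou's lemma. \qed

\medskip

In particular, $\int_0^s|u|\le C\sqrt s$ whenever $X(t,s)\le8$. Thus $V_{s_*}\to V$ in $\mathcal{C}^1([0,T])$ as $s_*\to0$, and $V'=\int_0^1(1-s)\,u\,ds$.

We now fix an interval $[t_1,t_2]\subset[0,T]$ such that
\begin{equation}\label{win}
t_2-t_1\le14\;\;\mbox{ and }\;\;V\le1\;\mbox{ on }\;[t_1,t_2]\,.
\end{equation}
As $X$ increases with $s$, we have $X(t,1/2)\le8V(t)\le8$ on this interval.

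A first estimate of the impulse is obtained as follows. Let $[t',t'']\subset[t_1,t_2]$, $s\in(0,1/2]$, and $\ell>0$ be such that $X(\cdot,s)\ge\ell$ on $[t',t'']$. Take a smooth function $\varphi$ equal to $0$ on $[0,\ell/2]$ and to $1$ on $[\ell,\infty)$, with $0\le\varphi'\le4/\ell$. By \eqref{L1},
$$
\partial_t\big(\varphi(X)\,u\big)+c^2\,\partial_s\big(\varphi(X)\,\sigma\big)=\varphi'(X)\,(u^2+c^2)+\varphi(X)\,g\,,
$$
and $\varphi(X)\,g\le4c^2/\ell$. Integrating over $(t',t'')\times(0,s)$, we obtain
\begin{equation}\label{imp}
P(t',t'';s)\le C\sqrt s+\frac C\ell\int_{t'}^{t''}\left(c^2+\int_{\{\ell/2<X<\ell\}}u^2\ ds'\right)dt\,.
\end{equation}
The choice $\ell=(s/2)^{1/\kappa}$ is always allowed by \eqref{low}, and \eqref{en} then gives
\begin{equation}\label{imp2}
P(t',t'';s)\le C\sqrt s+C\,(t''-t')\,s^{-1/\kappa}\,.
\end{equation}

The next lemma is the central one. It states that, when $c$ is small, two shells cannot separate at a speed much larger than their distance, however violently they have collided.

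\begin{Le}\label{leol}
Let $a\in(0,1/2)$, and set
$$
\Lambda(t):=\Lambda_0+\frac1{t-t_1}\,,\qquad \Lambda_0:=(a/2)^{-3/(2\kappa)}\,,\qquad v:=u-\Lambda X\,.
$$
Then
\begin{equation}\label{ol}
\iint_{a<s'<s<1/2}\big(v(t,s)-v(t,s')\big)_+^2\ ds'ds\le C_a\,\sqrt c\,,\qquad t\in(t_1,t_2]\,.
\end{equation}
\end{Le}

\noindent\textbf{Proof.} On $S:=(a,1/2)$, we have $z\le C_a$ and $|g|\le C_a$ by \eqref{low} and Lemma~\ref{lez}. We choose
$$
k_+:=\sqrt c\,,\qquad k_-:=\frac{k_+}{1-2k_+}\le2\sqrt c\le\frac12\,,
$$
so that
$$
\lambda:=\frac{k_+}{c\,(1-k_+)}=\frac{k_-}{c\,(1+k_-)}\ge\frac1{\sqrt c}\,,\qquad \theta_\pm:=\frac{k_\pm^2}{c\,(1-k_\pm^2)}\in[1,6]\,.
$$
Since $\log\eta_k=b_k\,(kz+(1+k)u)$, this choice gives
$$
\eta_{\pm k_\pm}=\exp(\pm\lambda u+\theta_\pm z)\,,\qquad b_{\pm k_\pm}=\pm\lambda-\theta_\pm\,.
$$
Put $f_\pm:=\exp(\pm\lambda v+\theta_\pm z)$. We multiply \eqref{L2} by $\exp(\mp\lambda\Lambda X)$ and discard the non-positive term $-ck_\pm\lambda\Lambda f_\pm$ to obtain
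\begin{equation}\label{fpm}
\partial_tf_\pm\pm ck_\pm\,\partial_s(\sigma f_\pm)\le h_\pm f_\pm\,,\qquad h_\pm:=\pm\lambda\,(g-\Lambda'X-\Lambda u)-\theta_\pm\,g\,.
\end{equation}

We consider
$$
\mathcal{I}(t):=\int_Sf_+(t,s)\left(\int_a^sf_-(t,s')\ ds'\right)ds=\iint_{a<s'<s<1/2}F\ ds'ds\,,\qquad F:=f_+(t,s)\,f_-(t,s')\,,
$$
and claim that, in $\mathcal{D}'(t_1,t_2)$,
\begin{equation}\label{dI}
\frac{d\mathcal{I}}{dt}\le c\,(k_++k_-)\int_S\sigma f_+f_-\ ds+\iint_{a<s'<s<1/2}\big(h_+(s)+h_-(s')\big)\,F\ ds'ds\,.
\end{equation}
Indeed, let us regularize \eqref{fpm} by convolution in $s$. The regularized functions are non-negative and continuous in time, and their time derivatives are locally bounded from above, so that the Leibniz rule applies to their product. Integrating the flux terms over the triangle produces a contribution of the diagonal, and contributions of the sides $s=1/2$ and $s'=a$. The last two are non-positive and we drop them. All the remaining functions are locally bounded, and removing the regularization gives \eqref{dI}.

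On the diagonal the velocities cancel: $f_+f_-=\exp((\theta_++\theta_-)z)\le C_a$. The first term on the right of \eqref{dI} is thus at most $C_a\,c^{3/2}\int_S\sigma\,ds$. As for the second one, \eqref{low} gives, for $s'<s$ in $S$,
$$
g(s)-g(s')\le s'\left(\frac1{X(s')^2}-\frac1{X(s)^2}\right)\le\Lambda_0^2\,\big(X(s)-X(s')\big)\,.
$$
Since $u=v+\Lambda X$ and $\Lambda'+\Lambda^2\ge\Lambda_0^2$, it follows that
$$
h_+(s)+h_-(s')\le C_a-\lambda\Lambda\,\big(v(s)-v(s')\big)\le\Lambda\,(C_a-\log F)\,,
$$
where we used $\log F\le\lambda\,(v(s)-v(s'))+C_a$ and $\Lambda\ge1$. The function $F\mapsto F\,(C_a+1-\log F)$ is bounded from above, and therefore
$$
\frac{d\mathcal{I}}{dt}\le\Lambda\,(C_a-\mathcal{I})+C_a\,c^{3/2}\int_S\sigma\ ds\,.
$$
We multiply this inequality by $t-t_1$ and use $1\le(t-t_1)\Lambda\le C_a$ to get
$$
\frac{d}{dt}\big((t-t_1)\,\mathcal{I}\big)\le C_a+C_a\,(t-t_1)\,c^{3/2}\int_S\sigma\ ds\,.
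$$
Now $F\le\eta_{k_+}(t,s)\,\eta_{-k_-}(t,s')$, which is bounded by (i), so that $(t-t_1)\,\mathcal{I}\to0$ as $t\to t_1$. Integrating in time and using \eqref{imp2}, we arrive at
$$
\mathcal{I}(t)\le C_a+\frac{C_a}{\sqrt c}\int_SP(t_1,t;s)\ ds\le\frac{C_a}{\sqrt c}\,.
$$

Finally,
$$
\lambda\,\big(v(s)-v(s')\big)=\log F-\theta_+z(s)-\theta_-z(s')\,,\qquad -z\le|u|+\log_+(1/\sigma)\,.
$$
Using $(\log_+y)^2\le y$, \eqref{en}, and $\int_Sds/\sigma\le8$, we see that the left-hand side of \eqref{ol} is at most $C\lambda^{-2}(\mathcal{I}+1)\le C_a\sqrt c$. \qed

\medskip

We can now control the last term in \eqref{vir}. The idea is that a layer which has transmitted an impulse becomes thin and stays so. It then leaves an almost empty cavity around the centre, which can transmit no further impulse.

\begin{Le}\label{lesm}
Let $\eps\in(0,1/100]$. There are $s_1\in(0,\eps)$ and $c_\eps>0$, depending only on $\eps$, $\kappa$, and $K$, such that, if $c\le c_\eps$ and \eqref{win} holds, then $P(t_1,t_2;s_*)\le\eps$ for some $s_*\in[s_1,\eps]$.
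\end{Le}

\noindent\textbf{Proof.} We fix three parameters in turn. First, we take $s_2\in(0,\eps]$ such that the term $C\sqrt s$ in \eqref{imp} and \eqref{imp2} is at most $\eps/8$ for $s\le s_2$. We put $\ell:=(s_2/2)^{1/\kappa}/2$, so that $X(t,s_2)\ge2\ell$. Next, by \eqref{en} and H\"older's inequality, we may take $s_1\in(0,s_2)$ so small that, with the constant $C$ of \eqref{imp},
\begin{equation}\label{cav}
\frac C\ell\int_{t_1}^{t_2}\!\!\int_{\{s<s_1,\ \ell/2<X<\ell\}}u^2\ dsdt\le C_\ell\,s_1^{1/3}\le\frac\eps8\,.
\end{equation}
Lastly, by \eqref{imp2}, there is $\delta>0$ such that
\begin{equation}\label{short}
P(t_1,t;s)\le\frac\eps4\;\;\mbox{ for }\;\;s\in[s_1,s_2]\;\mbox{ and }\;t\le\min\{t_1+\delta,t_2\}\,.
\end{equation}
We may thus assume that $t_3:=t_1+\delta<t_2$.

Let $a:=s_1/2$, $S:=(a,1/2)$, and fix $\chi\in\mathcal{C}_c^\infty(S)$ with $0\le\chi\le1$ and $\chi=1$ on $[s_1,s_2]$. For $t\in[t_3,t_2]$, we define
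$$
\zeta(t,s):=\chi(s)\,P(t_3,t;s)\ge0\,,\qquad N(t):=\int_S\zeta\,\partial_sX\ ds\,.
$$
Both $\zeta$ and $X$ are Lipschitz functions, and $\partial_t\zeta\,\partial_sX=c^2\chi$. With $v$ and $\Lambda$ as in Lemma~\ref{leol}, we therefore have
\begin{equation}\label{dN}
\frac{dN}{dt}=\int_S\big(\partial_t\zeta\,\partial_sX-u\,\partial_s\zeta\big)\ ds\le c^2+\Lambda N-\int_Sv\,\partial_s\zeta\ ds\,.
\end{equation}
By \eqref{Ps} and \eqref{en}, the norms of $\zeta(t)$ in $H^1_0(S)$ and of $v(t)$ in $L^2(S)$ are at most $C_\eps$ for $t\in[t_3,t_2]$. We claim that
\begin{equation}\label{om}
-\int_Sv\,\partial_s\zeta\ ds\le\omega_\eps(c)\,,
\end{equation}
where $\omega_\eps$ depends only on $\eps$, $\kappa$, and $K$, and $\omega_\eps(c)\to0$ as $c\to0$.

To see this, consider sequences $v_j\rightharpoonup\bar v$ in $L^2(S)$ and $\zeta_j\rightharpoonup\bar\zeta$ in $H_0^1(S)$, where $\zeta_j\ge0$ is supported in the support of $\chi$ and the left-hand side $d_j$ of \eqref{ol} for $v_j$ tends to zero. By weak lower semicontinuity, $\bar v$ is non-increasing. For small $h>0$, let $v_j^+(s)$ and $v_j^-(s)$ be the averages of $v_j$ over $(s,s+h)$ and $(s-h,s)$. On the support of $\chi$, the squared $L^2$-norms of $(v_j^+-v_j)_+$ and $(v_j-v_j^-)_+$ are at most $d_j/h$. As $j\to\infty$, $v_j^\pm$ converge uniformly to the corresponding averages of $\bar v$, and these converge to $\bar v$ in $L^2$ as $h\to0$. Hence $v_j\to\bar v$ strongly in $L^2$ on the support of $\chi$, and
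$$
\lim_{j\to\infty}\int_Sv_j\,\zeta_j'\ ds=\int_S\bar v\,\bar\zeta'\ ds\ge0\,.
$$
In view of Lemma~\ref{leol}, this proves \eqref{om} by contradiction.

Since $N(t_3)=0$ and $\Lambda\le C_\eps$ on $[t_3,t_2]$, \eqref{dN}, \eqref{om}, and Gronwall's lemma give $N\le\eps\ell/4$ on $[t_3,t_2]$ if $c$ is small enough. The function
$$
p(t):=\min_{s\in[s_1,s_2]}P(t_3,t;s)
$$
is continuous and non-decreasing with $p(t_3)=0$, and
\begin{equation}\label{stick}
p(t)\,\big(X(t,s_2)-X(t,s_1)\big)\le N(t)\le\frac{\eps\ell}{4}\,.
\end{equation}
If $p(t_2)\le\eps/4$, the lemma follows from \eqref{short}. Otherwise there are $t_4\in(t_3,t_2)$ and $s_*\in[s_1,s_2]$ such that $p(t_4)=P(t_3,t_4;s_*)=\eps/4$. For $t\in[t_4,t_2]$, \eqref{stick} gives $X(t,s_1)\ge X(t,s_2)-\ell\ge\ell$. Thus $X(\cdot,s_*)\ge\ell$ on $[t_4,t_2]$, and the set $\{\ell/2<X<\ell\}$ contains only shells $s<s_1$. By \eqref{imp} and \eqref{cav},
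$$
P(t_4,t_2;s_*)\le\frac\eps8+\frac\eps8+\frac{Cc^2}{\ell}\le\frac\eps2
$$
for $c$ small enough. Adding the three impulses completes the proof. \qed

\medskip

We insert this shell $s_*$ in \eqref{vir}. As $s_*\le1/100$, H\"older's inequality and \eqref{win} give
$$
\int_{s_*}^1\frac{(1-s)\,s}{X^2}\ ds\ge\frac1{V^2}\left(\int_{s_*}^1(1-s)\,s^{1/3}\ ds\right)^3\ge\frac1{32}\,.
$$
Also, $\int_{s_*}^12c^2/X\,ds\le C_\eps\,c^2$ by \eqref{low}, since $s_*\ge s_1$, and $|V'-V_{s_*}'|\le C\sqrt\eps$ on $[t_1,t_2]$ by \eqref{en}. Choosing first $\eps$ and then $c$ small, we find $c_*\in(0,1/16]$, depending only on $\kappa$ and $K$, such that
\begin{equation}\label{fin}
V'(t_2)-V'(t_1)\le\frac1{48}-\frac{t_2-t_1}{32}\;\;\mbox{ whenever }\;c\le c_*\;\mbox{ and \eqref{win} holds.}
\end{equation}

\begin{Le}\label{lelife}
Assume \eqref{H} and $c\le c_*$. If $m(t_0,1)=1$ for some $t_0\in[0,T]$, then $T<t_0+14$.
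\end{Le}

\noindent\textbf{Proof.} Since $X(t_0,1)=1$, we have $V(t_0)\le1/2$. We first show that
\begin{equation}\label{slope}
V'(t_0)\le\frac18+\frac1{48}\,.
\end{equation}
If not, \eqref{fin} shows that $V'>1/8$ on any interval $[t,t_0]$ of length at most $14$ on which $V\le1$. Then $V\le1/2$ on such an interval, and by continuity $V'>1/8$ on the whole of $[\max\{t_0-14,0\},t_0]$. If $t_0\le14$, this contradicts the bound $V'(0)\le1/8$, which follows from $u_0\le1/4$. If $t_0>14$, it gives $V(t_0-14)<0$, which is also impossible.

Suppose now that $T\ge t_0+14$. By \eqref{fin} and \eqref{slope}, as long as $\tau\in[0,14]$ and $V\le1$ on $[t_0,t_0+\tau]$,
$$
V(t_0+\tau)\le\frac12+\frac\tau6-\frac{\tau^2}{64}\le\frac{17}{18}\,.
$$
This inequality thus holds up to $\tau=14$, where it gives $V<0$, a contradiction. \qed

\medskip

We finally drop the normalization \eqref{H}. Let $J_*:=4/c_*^2$ and consider an entropy solution on $[0,T_*]$ as in Theorem~\ref{main}. We define $T_0:=0$ and
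$$
T_{j+1}:=T_j+14\cdot2^{3(1-j)/(2\kappa)}\,\sqrt{R^3/M}\,,\qquad j\ge0\,.
$$
Since $\kappa\in(1/2,1)$, the sum of the powers of $2$ is less than $10$, and $T_j<T_*$ for all $j$. We prove by induction that there are $\tau_j\in[0,T_j]$ and $r_j>0$ such that
\begin{equation}\label{ind}
m(\tau_j,r_j)\ge2^{j-1}\,M\left(\frac{r_j}{R}\right)^\kappa.
\end{equation}
For $j=0$, we take $(\tau_0,r_0)=(0,R)$. Assume that \eqref{ind} holds for $j$ and fails for $j+1$, so that
\begin{equation}\label{fail}
m(t,r)\le2^jM\left(\frac rR\right)^\kappa\;\;\mbox{ in }\;\;[0,T_{j+1}]\times(0,\infty)\,.
\end{equation}
Put $\mu:=m(\tau_j,r_j)$ and $w:=\sqrt{\mu/r_j}$. Since $\mu<M$, \eqref{ind} yields
\begin{equation}\label{sc}
r_j\le2^{(1-j)/\kappa}R\,,\qquad w^2\ge2^{(j-1)/\kappa}\,\frac MR\ge\frac{M}{4R}\,,\qquad 14\,\frac{r_j}{w}\le T_{j+1}-T_j\,.
\end{equation}
The rescaled functions
$$
\tilde\sigma(t,r):=\frac1{w^2}\,\sigma\left(\frac{r_j}{w}\,t,r_j\,r\right),\qquad \tilde u(t,r):=\frac1w\,u\left(\frac{r_j}{w}\,t,r_j\,r\right)
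$$
form an entropy solution on $[0,wT_{j+1}/r_j]$ with mass $M/\mu>1$ and sound speed $c/w\le2J_*^{-1/2}=c_*$. By \eqref{data}, \eqref{ind}, \eqref{fail}, and \eqref{sc}, this solution satisfies \eqref{H}, and its cumulative mass at $(w\tau_j/r_j,1)$ equals $1$. Lemma~\ref{lelife} then gives $T_{j+1}<\tau_j+14\,r_j/w$, which contradicts \eqref{sc}. Hence \eqref{ind} holds for all $j$, and \eqref{coll} follows.

The last assertion of the theorem is a consequence of the H\"older inequality $m(t,r)\le C\,\|\rho(t)\|_{3/(3-\kappa)}\,r^\kappa$ and of the finiteness of the mass. \qed

\begin{Rem}\label{rem2}
The isothermal pressure law is used in an essential way in Lemma~\ref{leol}. By Lemma~\ref{lez}, the positive part of the internal energy $c^2\log\sigma$ is of order $c$ away from the centre. It cannot store the kinetic energy of a collision, and collisions are therefore completely inelastic in the limit $c\to0$. This is no longer true for a pressure $\rho^\gamma$ with $\gamma>1$, and we do not know whether Theorem~\ref{main} extends to $\gamma\in(1,4/3]$.
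\end{Rem}

\begin{Rem}\label{rem3}
The qualitative bounds in Definition~\ref{def} serve only to justify the computations and enter none of the constants. In particular, \eqref{ind} holds for every entropy solution defined on $[0,T_j]$. On the other hand, we do not prove that an entropy solution exists until the collapse, nor that a point mass forms at the centre. The threshold $J_*$ is not explicit, owing to the compactness argument leading to \eqref{om}.
\end{Rem}

\begin{thebibliography}{20}

\bibitem{BG98}
Y. Brenier and E. Grenier, \textit{Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. \textbf{35} (1998), 2317--2328.

\bibitem{CHWY24}
G.-Q. G. Chen, L. He, Y. Wang, and D. Yuan, \textit{Global solutions of the compressible Euler-Poisson equations with large initial data of spherical symmetry}, Comm. Pure Appl. Math. \textbf{77} (2024), 2947--3025.

\bibitem{CL09}
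T. Cie\'slak and Ph. Lauren\c{c}ot, \textit{Finite time blow-up for radially symmetric solutions to a critical quasilinear Smoluchowski-Poisson system}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 237--242.

\bibitem{ERS96}
W. E, Yu.G. Rykov, and Ya.G. Sinai, \textit{Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics}, Comm. Math. Phys. \textbf{177} (1996), 349--380.

\bibitem{GW80}
P. Goldreich and S.V. Weber, \textit{Homologously collapsing stellar cores}, Astrophys. J. \textbf{238} (1980), 991--997.

\bibitem{GP13}
F. Golse and B. Perthame, \textit{Optimal regularizing effect for scalar conservation laws}, Rev. Mat. Iberoam. \textbf{29} (2013), 1477--1504.

\bibitem{GHJ21b}
Y. Guo, M. Had\v{z}i\'c, and J. Jang, \textit{Continued gravitational collapse for Newtonian stars}, Arch. Ration. Mech. Anal. \textbf{239} (2021), 431--552.

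\bibitem{GHJ21}
Y. Guo, M. Had\v{z}i\'c, and J. Jang, \textit{Larson-Penston self-similar gravitational collapse}, Comm. Math. Phys. \textbf{386} (2021), 1551--1601.

\bibitem{GHJS22}
Y. Guo, M. Had\v{z}i\'c, J. Jang, and M. Schrecker, \textit{Gravitational collapse for polytropic gaseous stars: self-similar solutions}, Arch. Ration. Mech. Anal. \textbf{246} (2022), 957--1066.

\bibitem{GHJS25}
Y. Guo, M. Had\v{z}i\'c, J. Jang, and M. Schrecker, \textit{Nonlinear stability of the Larson-Penston collapse}, preprint (2025).

\bibitem{HW02}
F. Huang and Z. Wang, \textit{Convergence of viscosity solutions for isothermal gas dynamics}, SIAM J. Math. Anal. \textbf{34} (2002), 595--610.

\bibitem{Je02}
J.H. Jeans, \textit{The stability of a spherical nebula}, Philos. Trans. Roy. Soc. London Ser. A \textbf{199} (1902), 1--53.

\bibitem{JT20}
H.K. Jenssen and C. Tsikkou, \textit{Multi-d isothermal Euler flow: existence of unbounded radial similarity solutions}, Phys. D \textbf{410} (2020), 132511.

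\bibitem{La69}
R.B. Larson, \textit{Numerical calculations of the dynamics of a collapsing proto-star}, Mon. Not. R. Astron. Soc. \textbf{145} (1969), 271--295.

\bibitem{Lax71}
P.D. Lax, \textit{Shock waves and entropy}, in Contributions to Nonlinear Functional Analysis, Academic Press, New York, 1971, 603--634.

\bibitem{LS05}
P.G. LeFloch and V. Shelukhin, \textit{Symmetries and global solvability of the isothermal gas dynamics equations}, Arch. Ration. Mech. Anal. \textbf{175} (2005), 389--430.

\bibitem{MP90}
T. Makino and B. Perthame, \textit{Sur les solutions \`a sym\'etrie sph\'erique de l'\'equation d'Euler-Poisson pour l'\'evolution d'\'etoiles gazeuses}, Japan J. Appl. Math. \textbf{7} (1990), 165--170.

\bibitem{Pe69}
M.V. Penston, \textit{Dynamics of self-gravitating gaseous spheres III}, Mon. Not. R. Astron. Soc. \textbf{144} (1969), 425--448.

\bibitem{Sa24}
E. Sandine, \textit{Hunter self-similar implosion profiles for the gravitational Euler-Poisson system}, preprint (2024).

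\bibitem{Wa87}
D.H. Wagner, \textit{Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions}, J. Differential Equations \textbf{68} (1987), 118--136.

\end{thebibliography}
\end{document}
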